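\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
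\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\rk}{rk}

\title[The Degree of Fully Faithful Tropicalizations]{The Asymptotic Degree of Fully Faithful Tropicalizations for Curves in Ambient Dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunn and Jell proved that every Mumford curve has a fully faithful tropicalization in $(\PP^1)^3$. We determine, including the leading constant, the degree needed to do this for all curves of genus $g$. In residue characteristic zero it is asymptotic to $\frac9{16}(18\zeta(3))^{1/3}g^{4/3}$. For $\PP^3$ the answer is $\frac9{32}(36\zeta(3))^{1/3}g^{4/3}$. These degrees are attained by closed embeddings, and they are forced by curves with good reduction. For Mumford curves we find the asymptotic degree in every smooth projective toric threefold and every characteristic. The sharp lower bound comes from a Brill--Noether theorem for maps to a three-dimensional torus.

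\bigskip\noindent
MSC: Primary: 14T20; Secondary: 14G22, 14H51

\bigskip\noindent
Keywords: Fully faithful tropicalization, extended skeleta, toric threefolds, Brill--Noether theory
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Halphen, every smooth projective curve of genus $g\ge2$ embeds in $\PP^3$ with degree $g+3$. For hyperelliptic curves no smaller degree will do \cite[Section IV.6]{Har}. Over a non-Archimedean field one can ask in addition that the tropicalization be \emph{fully faithful}, so that the entire tropical curve is an isometric copy of a completed skeleton of $X^{\rm an}$.

Gunn and Jell \cite[Theorem A]{GJ} constructed a fully faithful map to $(\PP^1)^3$ for every Mumford curve. They left the case of other curves open, and they gave no bound on the degree.

\begin{question}
What is the least $\delta$ such that every curve of genus $g$ has a fully faithful embedding of degree at most $\delta$ in a given toric threefold?
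\end{question}

\subsection{The optimal degree}
Let $K$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value, with residue field $k$. Let $Y$ be a smooth projective toric threefold with an ample class $H$. Write $\delta(X)$ for the least $H$-degree of a fully faithful closed embedding $X\to Y$. Write $\delta_Y(g)$ for the supremum of $\delta(X)$ over all smooth projective curves of genus $g$ over $K$. On $\PP^3$ we use $\cO(1)$. On $(\PP^1)^3$ we use $\cO(1,1,1)$, so the degree is the sum of the degrees of the three coordinate functions.

\begin{alphatheorem}\label{A}
If $k$ has characteristic zero, then as $g\to\infty$,
\[
\delta_{(\PP^1)^3}(g)\sim\frac9{16}\bigl(18\zeta(3)\bigr)^{1/3}g^{4/3},
\qquad
\delta_{\PP^3}(g)\sim\frac9{32}\bigl(36\zeta(3)\bigr)^{1/3}g^{4/3}.
\]
\end{alphatheorem}

The constants are about $1.567$ and $0.987$. To treat other targets, let $M$ and $N$ be the character and cocharacter lattices of $Y$, and let $P\subset M_\R$ be the polytope of $H$. For $\chi_0$ in the interior of $P$ put
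\[
h(w)=\max_{\chi\in P}\langle\chi_0-\chi,w\rangle,\qquad B=\{w\in N_\R: h(w)\le1\}.
\]
We take $\chi_0$ to be the Santal\'o point, which minimizes $\vol B$. Then the centroid of $B$ is the origin. Set
\[
\kappa=\frac34\Bigl(\frac{\zeta(3)}{\vol B}\Bigr)^{1/3},
\qquad B^{\rm sym}=\{w:h(w)+h(-w)\le2\}.
\]

\begin{alphatheorem}\label{B}
Let $(Y,H)$ be any polarized smooth projective toric threefold.
\begin{enumerate}
\item In every characteristic, $\delta_Y(g)\le\kappa(6g)^{4/3}+O(g+1)$.
\item In every characteristic, the maximum of $\delta(X)$ over Mumford curves of genus $g$ is $\kappa(2g)^{4/3}+O(g)$.
\item If $\operatorname{char}k=0$, the maximum of $\delta(X)$ over curves of genus $g$ with good reduction is asymptotic to $\kappa(3g)^{4/3}$.
\item If $\operatorname{char}k=0$ and
\begin{equation}\label{H}
\vol(B\cap-B)\ge\tfrac49\vol B,\qquad \vol B^{\rm sym}\ge\tfrac58\vol B,
\end{equation}
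then $\delta_Y(g)\sim\kappa(3g)^{4/3}$.
\end{enumerate}
The lower bounds hold for all fully faithful morphisms, not only for embeddings.
\end{alphatheorem}

Condition \eqref{H} holds for $\PP^3$ and for every centrally symmetric $P$. We do not know whether it always holds. We also do not determine the leading constant of $\delta_Y(g)$ when $\operatorname{char}k>0$.

\subsection{Maps from a general curve to a torus}
The minimal skeleton of a curve with good reduction is a point, so tropicalizing it faithfully is no condition at all. These curves are nevertheless extremal in Theorem~\ref{A}. The obstruction is algebraic, and is the following.

\begin{alphatheorem}\label{C}
Let $w_1,\dots,w_r\in\Z^3$, $r\geq1$, be distinct primitive vectors. Suppose that a general complex curve of genus $g\ge2$ has distinct points $p_j$ such that $\sum w_j\otimes p_j$ is the divisor of a triple of rational functions. Then $r\ge g-1$, and either $r\ge3g-2\sqrt g$ or the $w_j$ lie in a union of twelve planes.
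\end{alphatheorem}

\subsection{Earlier work}
Faithful tropicalizations of a fixed skeleton are due to Baker, Payne and Rabinoff \cite{BPR16}, and in dimension three to Baker and Rabinoff \cite{BR}. Kawaguchi and Yamaki \cite{KY} showed that degree $3g-1$ suffices for these if the ambient dimension is unrestricted. Full faithfulness was introduced by Jell \cite{J}, and our treatment of cycles in Section~\ref{sec:lift} is modeled on his lifting theorem. Metric graphs were realized as tropical curves with weights one in \cite{CDMY}. Ordinary embeddings of curves in toric threefolds were constructed by Sankaran \cite{San}.

Our use of short primitive vectors goes back to Jarn\'ik's work on convex lattice polygons \cite{Jar}. Lemma~\ref{separate} is an instance of the familiar idea of smoothing a stable map with a contracted component. Cela and Lian \cite{CL} prove a Brill--Noether theorem for toric surfaces. The proof of Theorem~\ref{C} uses the classical normal sheaf method, as in \cite{CH}, and Kapranov's analysis of logarithmic Gauss maps \cite{Kap}.

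\subsection{Structure}
Section~\ref{sec:prelim} introduces \emph{stars}, which record a fully faithful map near one point of a skeleton. From given stars we build a tropical curve in Section~\ref{sec:con}, make it embedded in Section~\ref{sec:inj} and lift it in Section~\ref{sec:lift}. Section~\ref{sec:stars} constructs stars of nearly minimal cost. Theorem~\ref{C} is proved in Section~\ref{sec:general}, and Theorems~\ref{A} and~\ref{B} in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Let $K^\circ$ be the valuation ring and $\Lambda$ the value group of $K$. Implied constants depend only on $(Y,H)$ and on any subscripts shown.

\subsection{Maps and skeleta}
Let $T$ be the dense torus of $Y$. A non-constant morphism $\vf\colon X\to Y$ that meets $T$ is given by an element $f\in N\otimes K(X)^\times$. Write $\divisor f=\sum w_x\otimes x$. The characters in $P$ generate $H$ and $\sum w_x=0$, so
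\begin{equation}\label{deg}
\deg\vf=\sum_x h(w_x).
\end{equation}
The function $h$ is convex, positive away from $0$, and linear on each cone of the fan. The \emph{cost} of a collection of vectors is the sum of their values under $h$.

As in \cite{GJ}, let $\Sigma(\vf)$ be the set of points of $X^{\rm an}$ that lie in no open disc contained in $\vf^{-1}(T)^{\rm an}$. This is a completed skeleton. We call $\vf$ \emph{fully faithful} if $\Sigma(\vf)\to\Trop(Y)$ is injective and has primitive slope on every edge. We use the sign convention $\trop=-\log|\cdot|$.

The tangent directions at a type II point $\xi$ correspond to the points of its residue curve $C_\xi$. By the slope formula \cite[Theorem 5.15]{BPR13}, the outgoing slopes of $\trop f$ at $\xi$ form a principal $N$-valued divisor on $C_\xi$, and the slope along the ray towards $x$ is $w_x$.

\subsection{Stars}
Call $w\in N$ \emph{admissible} if it is primitive and, for every maximal cone, its coordinates in the generators of that cone have absolute value at least $3$. This property is invariant under $w\mapsto-w$.

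\begin{definition}
Let $C$ be a smooth projective curve over $k$, and let $Q\subset C$ be a finite set of marked points. A \emph{star} on $(C,Q)$ is a non-zero principal divisor $\sum_{p\in S}w_p\otimes p$ with $Q\subset S$, whose coefficients $w_p\in N$ are distinct and primitive. It is \emph{liftable} if the $w_p$ are admissible and the map
\[
C^{S\setminus Q}\to N\otimes\Jac(C),\qquad (x_p)\mapsto\sum w_p\otimes(x_p-p),
\]
is flat at the point $x_p=p$.
\end{definition}

Flatness here means that the fiber has local codimension $3g(C)$.

\begin{lemma}\label{vertex}
Let $\vf$ be fully faithful and let $\xi\in\Sigma(\vf)$ be of type II. The slopes of the edges at $\xi$ form a star on $C_\xi$ of cost at most $\deg\vf$.
\end{lemma}

\begin{proof}
The slopes are primitive, and they are distinct by injectivity. Let $F=\trop f$ and consider the function $y\mapsto h(F(y)-F(\xi))$ on the skeleton. By convexity and balancing, the sum of its outgoing slopes is non-negative at every finite point. At $\xi$ this sum is the cost of the star. The total over all finite points equals the sum of the slopes at infinity, which is \eqref{deg}.
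\end{proof}

\subsection{Counting lattice points}
For $r\ge1$ let $\cA(r)$ be the set of admissible vectors in $RB$, where $R$ is minimal such that there are at least $r$ of them. We will often use that a surface of degree $d$ contains $O_d(R^2)$ lattice points of $RB$.

\begin{lemma}\label{count}\leavevmode
\begin{enumerate}
\item Any $r$ distinct primitive vectors have cost at least $\kappa r^{4/3}-O(r)$.
\item The set $\cA(r)$ has $r+O(r^{2/3})$ elements, cost $\kappa r^{4/3}+O(r)$, and sum of length $O(r)$.
\item Fix $c>0$. For large $t$, more than $4/5$ of the lattice points are admissible in any ball of radius $t$ centered within distance $ct$ of $0$.
\item Every $u\in N$ is a sum $u'+u''$ of two distinct admissible vectors of length $O(|u|+r^{1/3})$ that avoid $r$ given vectors. If $r$ is large in terms of $d$, then $u'$ can also avoid a given surface of degree $d$.
\end{enumerate}
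\end{lemma}

\begin{proof}
By M\"obius inversion, $RB$ contains $\vol(B)R^3/\zeta(3)+O(R^2)$ primitive vectors. In the same way, if $\lambda$ is Lipschitz and homogeneous of degree one, its sum over these vectors is
\[
R^4\zeta(3)^{-1}\int_B\lambda+O(R^3).
\]
The integral is $\frac34\vol B$ for $\lambda=h$, and zero for linear $\lambda$. Only $O(R^2)$ of these vectors are not admissible. This proves (1) and (2). Part (3) holds because the sum of $p^{-3}$ over all primes is less than $0.18$. For (4), apply (3) to both $u'$ and $u-u'$, with $t$ a large multiple of $|u|+r^{1/3}$.
\end{proof}

We call $(u',u'')$ a \emph{fresh pair} with sum $u$. Fresh pairs are always chosen to avoid all vectors already in play.

\section{Construction of the tropical curve}\label{sec:con}

Let $X$ have genus $g$. Let $\Gamma$ be a finite skeleton with semistable vertex set $V$ and $n\ge1$ edges. For $v\in V$ let $Q_v\subset C_v$ correspond to the half-edges at $v$. Let $\nu$ be the number of maximal cones of the fan. This section and the next two prove the following.

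\begin{theorem}\label{glue}
Suppose that $n\ge\nu(g+1)$ and that every $(C_v,Q_v)$ has a liftable star of cost $c_v$. Then $\delta(X)\le\sum_vc_v+O(n)$.
\end{theorem}

We first define a balanced graph with slopes in $N$. Its edge lengths will be chosen later.

\subsection{Splitting a vector}
Order the generators of each maximal cone once and for all. Write an admissible vector as $w=(a_1,a_2,a_3)$ in the generators $e_1,e_2,e_3$ of the cone that contains it, so $a_i\ge3$. Put
\[
w'=(1,a_2-1,1),\qquad w''=(a_1-1,1,a_3-1).
\]
The tree $\cT(w)$ begins with a \emph{stem} of slope $w$, which forks into two \emph{prongs} of slopes $w'$ and $w''$. Each prong is the first edge of the spine of a \emph{comb}. At every vertex of a spine a ray of some slope $e_i$ branches off, and the slope of the spine drops by $e_i$.

The first comb emits $e_3$ once and then $e_2$ repeatedly, until the spine has slope $e_1$. This last edge is a ray, called the \emph{tip}. The second comb emits $e_3$ repeatedly and then $e_1$ repeatedly, and ends in a ray of slope $e_2$.

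All slopes in $\cT(w)$ are primitive. There are $a_i$ rays of slope $e_i$, so the rays have total cost $h(w)$. Each comb is embedded for any choice of lengths, since one coordinate increases along its spine and is constant on the emitted rays.

Call a bounded edge with trivalent endpoints \emph{twisted} if, in every path of three edges having it in the middle, the slopes are linearly independent. Both prongs are twisted, because
\[
\det(w',w'',e_3)=1-(a_1-1)(a_2-1)\ne0.
\]

\subsection{Connecting the trees}
At each $v\in V$ attach $\cT(w_p)$ for every vector $w_p$ of the given star. An edge of $\Gamma$ has two half-edges and so determines two of these trees. Make their tips bounded and join them by a path of twelve edges. Orient the resulting path. Let $u_0$ and $u_{13}$ be the slopes of the tips, and $u_1,\dots,u_{12}$ those of the new edges. Between $u_i$ and $u_{i+1}$ attach the tree $\cT(d_i)$, where $d_i=u_i-u_{i+1}$. Divide the twelve edges into three \emph{blocks} of four consecutive edges.

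\begin{lemma}\label{connector}
One can choose $u_1,\dots,u_{12}$ of length $O(1)$ such that:
\begin{enumerate}
\item these vectors and $d_0,\dots,d_{12}$ are admissible;
\item the slopes in each block are the vertices of a tetrahedron with $0$ in its interior;
\item the twelve edges, the two tips and the stems of the $\cT(d_i)$ are twisted.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (3) asks that $\det(u_{i-1},u_i,u_{i+1})\neq0$, that $u_1$ and $u_{12}$ avoid certain planes, and that $\det(u_i,d_i',d_i'')\ne0$. For fixed $u\ne0$, the determinant $\det(u,w',w'')$ is a non-zero polynomial in $a_1,a_2,a_3$. Also $\det(u_i,d_i',d_i'')=\det(u_{i+1},d_i',d_i'')$. Taking a product over all possible cones, we get a non-zero polynomial in $u_1,\dots,u_{12}$ whose non-vanishing implies (3).

Choose twelve small balls such that any choice of one vector from each satisfies (2). Dilate them by a large factor and choose the $u_i$ in order. At each step, (1) excludes less than $3/5$ of the lattice points, by Lemma~\ref{count}(3). Keeping the polynomial non-zero in the remaining variables excludes only a surface. The choices depend only on the cones of the two trees, so the lengths are $O(1)$.
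\end{proof}

Let $\Sigma$ be the resulting balanced graph. It is a subdivision of $\Gamma$ with trees attached, and it is trivalent away from $V$. The slopes of its rays are generators of rays of the fan. Their total cost is at most $\sum c_v+O(n)$.

\section{Injectivity}\label{sec:inj}

A \emph{realization} of $\Sigma$ consists of positive lengths for its bounded edges and a map $F\colon\Sigma\to N_\R$ with the prescribed slopes. We require that the lengths along each edge of $\Gamma$ add up to the length of that edge.

\begin{proposition}\label{inj}
There is an injective realization with lengths in $\Lambda$ and vertices in $N\otimes\Lambda$.
\end{proposition}

\begin{proof}
If we drop positivity, the realizations form an affine space $\mathcal R$. Choose one block on each edge of $\Gamma$, and delete it together with the trees at its inner vertices. What remains is a forest with one component for each $v\in V$. By Lemma~\ref{connector}(2), any displacement and total length of a block are produced by unique real lengths of its four edges. So the points $F(v)$, $v\in V$, and the lengths outside the chosen blocks are coordinates on $\mathcal R$.

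There is a point of $\mathcal R$ where all $F(v)$ are zero, all lengths outside the blocks are zero, and every block is a closed polygon with positive lengths. Near it we find a non-empty open set $\mathcal R'$ of realizations with the following property. At each $v\in V$, the prongs are so short compared with the stems that the stem and prongs of one tree meet those of another only in $F(v)$. This uses that the slopes at $v$ are distinct and primitive.

The images of adjacent edges meet only at their common vertex. Let $E,E'$ be non-adjacent edges. Each edge of $\Gamma$ has three blocks, so we can choose the forest to contain both $E$ and $E'$. Let $W\subsetneq N_\R$ be the span of their slopes. Their images can meet only if they agree modulo $W$.

If $E$ and $E'$ lie in different components, translating one component shows that this is a proper affine condition on $\mathcal R$. Otherwise let $E,E_1,\dots,E_j,E'$ be the path joining them in the forest. If the slope of some $E_i$ is not in $W$, varying its length gives the same conclusion.

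In the remaining case no $E_i$ is twisted. Then either all $E_i$ are stems at one vertex $v\in V$, or all are inner spine edges of one comb. In the first case $E$ and $E'$ are stems or prongs of different trees at $v$, and their images are disjoint on $\mathcal R'$. In the second case they lie in one comb, which is embedded.

Thus $F$ is injective on the complement of finitely many proper affine subspaces of $\mathcal R'$. Since $\Lambda$ is a dense $\Q$-subspace of $\R$, we can take all coordinates in $\Lambda$.
\end{proof}

The map $F$ remains injective at infinity. Rays of different slopes end in different boundary strata of $\Trop(Y)$. Disjoint rays of the same slope lie on different lines and so have different endpoints.

\section{Lifting}\label{sec:lift}

Fix a realization as in Proposition~\ref{inj}. The vertices of $\Sigma$ on $\Gamma$ define a semistable model $\cX$ of $X$ over $K^\circ$ \cite[Section 4]{BPR13}. Index the components of $\Sigma\setminus\Gamma$ by $j$, and let $w_j$ be the initial slope of the $j$-th tree. Let $p_j$ vary over the smooth points of $\cX_k$ on the component where this tree is attached.

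The map $F|_\Gamma$ defines an $N$-valued vertical Cartier divisor $\mathcal V$. Near a node $xy=\varpi$ whose edge has slope $u$, it has a local equation $c\cdot(u\otimes x)$ with $c\in T(K)$, chosen to tropicalize to $F$. On each component, $\cO(\mathcal V)$ is the class of the sum of the nodes weighted by the outgoing slopes. By balancing,
\[
\beta(p)=\cO(\mathcal V)|_{\cX_k}+\sum_jw_j\otimes p_j
\]
lies in $N\otimes\Pic^0(\cX_k)$.

\begin{lemma}\label{special}
The map $\beta$ has a zero $p$ at which it is flat, and whose coordinates on each $C_v$, $v\in V$, are the unmarked points of the given star.
\end{lemma}

\begin{proof}
The group $\Pic^0(\cX_k)$ is an extension of $\prod_{v\in V}\Jac(C_v)$ by $H^1(\Gamma,k^\times)$. With the points of the stars in place, $\beta$ takes values in the torus $N\otimes H^1(\Gamma,k^\times)$.

Each remaining $p_j$ varies in a copy of $k^\times$. Multiplying it by $\lambda$ changes $\beta$ by the cochain with value $w_j\otimes\lambda^{\pm1}$ on the corresponding edge of $\Gamma$. The $w_j$ along each edge span $N_\Q$, by Lemma~\ref{connector}(2). So these coordinates act through a surjective homomorphism of tori, and $\beta$ has a zero. Its zero fiber maps to the product of the fibers in the definition of liftability. The fibers of that map are cosets of the kernel of the homomorphism. Hence the zero fiber has the expected dimension at $p$.
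\end{proof}

\begin{proof}[Proof of Theorem~\ref{glue}]
Choose an \'etale coordinate $t_j$ on $\cX$ that vanishes at $p_j$. It identifies the residue disc of $p_j$ with the open unit disc. For the ends $x$ of the $j$-th tree, choose points $c_x$ in this disc so that the paths from the boundary to them form an isometric copy of the tree. This is possible because its lengths lie in $\Lambda$. Let $e_x$ be the slope of the ray ending in $x$.

Let $\mathcal M$ parametrize tuples $(y_x)$ of points of $\cX$ near the corresponding $p_j$ such that $t_j(y_x)-c_x$ depends only on $j$. It is smooth over $K^\circ$, and near $p$ its special fiber is the domain of $\beta$. The scheme $\Pic^0_{\cX/K^\circ}$ is smooth over $K^\circ$ \cite[Theorem 9.4.1]{BLR}. The morphism
\[
\mathcal M\to N\otimes\Pic^0_{\cX/K^\circ},\qquad (y_x)\mapsto\cO(\mathcal V)+\sum e_x\otimes y_x,
\]
restricts to $\beta$. It is therefore flat at $p$, by the fibral criterion. So the preimage of the zero section is flat and finitely presented over $K^\circ$ near $p$. As $K$ is algebraically closed, this preimage has a $K^\circ$-point through $p$.

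We obtain $f$ with $\divisor f=\sum e_x\otimes y_x$. In each disc the $y_x$ are a translate of the $c_x$. Thus they span, together with $\Gamma$, a completed skeleton isometric to $\Sigma$. On it, $\trop f$ and $F$ are balanced and have the same slopes on rays, so they differ by a constant. No edge is contracted, so this skeleton is $\Sigma(\vf)$. Hence $\vf$ is fully faithful, and \eqref{deg} gives the degree bound.

It remains to obtain a closed embedding. Since $n\ge\nu(g+1)$, some maximal cone contains at least $g+1$ of the vectors $d_i$, counted over all edges. Let $e_1,e_2,e_3$ be its generators, and write $f=(f_1,f_2,f_3)$ in this basis. The divisor $E_i$ of ends of slope $e_i$ has degree at least $3g+3$. Let $S_0$ be the set of the other ends.

Replace $f_i$ by $f_i\theta_i$, where $\theta_i\in H^0(\cO(E_i))$ is close to $1$. This moves the points of $E_i$ slightly. It changes neither the metric skeleton nor the slopes, so the new map is fully faithful of the same degree.

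On $X\setminus S_0$ the map takes values in the chart $\mathbf A^3$ of our cone. Each $E_i$ is very ample, so being constant on a given subscheme of length two imposes three independent conditions on $(\theta_1,\theta_2,\theta_3)$. Such subschemes form a two-dimensional family. For general $\theta_i$, which can be taken close to $1$, the map is therefore injective and unramified on $X\setminus S_0$. The points of $S_0$ have distinct images outside the chart, and there the map is transverse to the boundary. So it is a closed embedding.
\end{proof}

\section{Choosing the stars}\label{sec:stars}

In this section $C$ has genus $\gamma$, the set $Q$ has $s\ge1$ points, and $G=\gamma+s/2$. Put $\Omega=H^0(C,\omega_C)$. Fix a base point to map $C$ to $\Jac(C)$.

\subsection{Arbitrary characteristic}

\begin{lemma}\label{onto}
Let $L$ be a lattice of rank $l$, and let $w_1,\dots,w_{l\gamma}\in L$ form $\gamma$ bases of $L_\Q$. Then $(p_j)\mapsto\sum w_j\otimes p_j$ maps $C^{l\gamma}$ onto $L\otimes\Jac(C)$.
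\end{lemma}

\begin{proof}
In characteristic zero, put all vectors of the $i$-th basis at $z_i$, where $z_1,\dots,z_\gamma$ are general. The differential there is bijective. The degree of the map is computed by an intersection number, so it is constant in smooth families. The general case follows by lifting $C$ to characteristic zero.
\end{proof}

\begin{proposition}\label{crude}
There is a liftable star on $(C,Q)$ of cost at most $\kappa(s+6\gamma)^{4/3}+O(G)$.
\end{proposition}

\begin{proof}
Take $\cA(r)$ with $r=s+6\gamma+cG^{2/3}$ for a large constant $c$, and add a fresh pair to make the sum zero. The cost is as claimed. Since a plane contains only $O(r^{2/3})$ of the vectors, we can select $2\gamma+1$ disjoint bases of $N_\Q$. Place the other vectors at distinct points, among them all points of $Q$. If $\gamma=0$, we may place the basis at any three further points.

Let $\gamma>0$, and group the bases as $\gamma+\gamma+1$. We must solve an equation
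\[
\alpha(x)+\alpha'(x')+\alpha''(z)=t,\qquad x,x'\in C^{3\gamma},\ z\in C^3,
\]
in $N\otimes\Jac(C)$. By Lemma~\ref{onto}, $\alpha$ and $\alpha'$ are surjective and generically finite. So some component $W$ of the solution set surjects both onto the space of pairs $(x,z)$ and onto the space of pairs $(x',z)$. At a general point of $W$ the map $\alpha'$ is quasi-finite, which gives flatness. All points are then distinct, unless some equation $x_i=x'_j$ holds on $W$.

In that case fix a general $p\in C$. Put $D=\alpha(\{x_i=p\})$ and $D'=\alpha'(\{x'_j=p\})$. These are irreducible divisors, and $D+\alpha''(z)=t-D'$ for all $z$. Hence $D$ is stable under $w\otimes\Jac(C)$ for three independent vectors $w$. It is then stable under all translations, which is impossible.
\end{proof}

\subsection{Separating points}
For the rest of this section $\operatorname{char}k=0$. Once the vectors are fixed, the existence of a liftable star is unaffected by extensions of algebraically closed fields. We may therefore assume $k=\CC$. Fix an integer $m\ge1$.

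\begin{definition}
A \emph{packet} is a tuple $u_1,\dots,u_{3m+2}\in N_\CC$ with sum zero such that the map
\[
\Theta\colon\CC^{3m+2}\to N_\CC^m,\qquad \Theta(t)=\Bigl(\sum_jt_j^au_j\Bigr)_{a=1}^m,
\]
has a zero with distinct coordinates at which it is a submersion.
\end{definition}

\begin{lemma}\label{packet}
Packets form a non-empty Zariski open subset of the space of tuples with sum zero.
\end{lemma}

\begin{proof}
The pairs $(u,t)$ in the definition form a variety that is smooth over the space of tuples, so its image is open. For an example, choose distinct $t_j$ and divide the first $3m$ indices into sets $I_1,I_2,I_3$ of size $m$. The vectors $(1,t_j,\dots,t_j^m)$ with $j\in I_l\cup\{3m+1,3m+2\}$ satisfy a linear relation with all coefficients non-zero. Use these coefficients as the $l$-th coordinates of the $u_j$, and set the other $l$-th coordinates to zero. Then $\sum u_j=0$ and $\Theta(t)=0$. The differential in the first $3m$ variables consists, up to scaling, of three Vandermonde blocks.
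\end{proof}

In a local coordinate $t$ at $p\in C$, expand the Abel--Jacobi map as $\sum_{a\ge1}t^a\phi_a(p)$ with $\phi_a(p)\in\Omega^*$. The \emph{rank} of a set of points is the dimension of the span of their $\phi_1(p)$.

A \emph{draft} is a principal divisor written as
\[
\sum_{x\in Q}w_x\otimes x+\sum_jw_j\otimes p_j,
\]
where the vectors are distinct and admissible. The $p_j$ may coincide with each other or lie in $Q$. The draft has \emph{defect at most $q$} if, for general $z_1,\dots,z_q\in C$, the linear map
\[
\mathcal L(b,c)=\sum_jb_j\,w_j\otimes\phi_1(p_j)+\sum_{i}\sum_{a=1}^mc_{i,a}\otimes\phi_a(z_i)
\]
is onto $N_\CC\otimes\Omega^*$. Here $b_j\in\CC$ and $c_{i,a}\in N_\CC$.

\begin{lemma}\label{separate}
Take a draft of defect at most $q$ and $q+1$ packets, all their vectors being distinct and admissible. Then these vectors are the coefficients of a liftable star on $(C,Q)$.
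\end{lemma}

\begin{proof}
Let $\lambda$ be one of the linear forms $b_j$ or $b_j-b_{j'}$ with $j\ne j'$. If $\lambda$ vanishes on $\ker\mathcal L$, then $\lambda=\omega\circ\mathcal L$ for a unique non-zero $\omega\in M_\CC\otimes\Omega$. Add a further point $z_0$ at which none of these finitely many $\omega$ vanishes, and extend $\mathcal L$ accordingly. Now no $\lambda$ vanishes on the kernel. Choose a small $(b^0,c^0)\in\ker\mathcal L$ at which all $\lambda$ are non-zero.

Let $\tau_i$ be a holomorphic right inverse, near $0$, of the map $\Theta$ of the $i$-th packet, with $\tau_i(0)$ the given zero. Move $p_j$ to the point with local coordinate $\eps^mb_j$. Place the vectors of the $i$-th packet near $z_i$, at the points with local coordinates
\[
\eps\,\tau_i(\eps^{m-1}c_{i,1},\,\eps^{m-2}c_{i,2},\dots,c_{i,m}).
\]
The class of the resulting divisor is the image of $\eps^m\bigl(\mathcal L(b,c)+\eps\,\mathcal E(\eps,b,c)\bigr)$, where $\mathcal E$ is holomorphic. By the implicit function theorem, for small $\eps\ne0$ this expression has a zero near $(b^0,c^0)$ at which it is a submersion in $(b,c)$. There all points are distinct, the marked points have not moved, and the map in the definition of liftability is smooth.
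\end{proof}

The next lemma produces drafts of small defect.

\begin{lemma}\label{rank}
Let $J_1,J_2,J_3$ be disjoint sets of indices such that each family $(p_j)_{j\in J_l}$ has rank at least $\sigma$. Put $q=\lceil(\gamma-\sigma)/m\rceil$. Then $\mathcal L$ is onto if the $w_j$, $j\in\bigcup J_l$, are chosen one at a time, each outside a plane that depends on the earlier choices. We may also prescribe in advance that $w_j$ equals a fixed vector $e\ne0$ on any subset of $J_1$.
\end{lemma}

\begin{proof}
In characteristic zero, a linear series has vanishing orders $0,1,2,\dots$ at a general point. So for each $l$, the $\phi_1(p_j)$ with $j\in J_l$ and the $\phi_a(z_i)$ span $\Omega^*$. Extend $e$ to a basis of $N_\CC$, and let $w_j$ be its $l$-th vector for $j\in J_l$. Then $\mathcal L$ is onto. Choose a maximal minor that is non-zero there and uses only these columns and those of the $z_i$. In each $w_j$ it is linear or constant, and the claim follows.
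\end{proof}

\subsection{The sharp bound}

\begin{proposition}\label{sharp}
Assume that \eqref{H} holds or that $s=1$. For every $\eps>0$ there is a liftable star on $(C,Q)$ of cost at most $(1+\eps)\kappa(3G)^{4/3}+O_\eps(1)$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$ and a large $m$. By Proposition~\ref{crude} we may assume that $G$ is large in terms of both. We will find the following data.
\begin{itemize}
\item A set $\cA$ of admissible vectors of length $O(G^{1/3})$, with cost at most $\kappa((3+5\eta)G)^{4/3}+O(G)$.
\item An integer $0\le\sigma\le\gamma$ and a draft of defect at most $q=\lceil(\gamma-\sigma)/m\rceil$, whose vectors outside $\cA$ have cost $O(G+G^{4/3}/m)$.
\item A set $\cB\subset\cA$ of at least $3(\gamma-\sigma)+\eta G/2$ vectors not used in the draft, with sum of length $O(G)$.
\end{itemize}

We first show that these data suffice. Divide $\cB$ at random into tuples of length $3m$, ignoring the remainder. The mean of $\cB$ is $O(1/\eta)$, so by the second moment the sum of a tuple has expected length $O(\sqrt m\,G^{1/3})$. By Lemma~\ref{packet}, the tuples that do not extend to a packet lie on a fixed hypersurface. A random tuple lies there with probability $O_{m,\eta}(G^{-1/3})$.

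Hence for some division only $O_{m,\eta}(G^{2/3})$ tuples fail to extend, and the lengths of the sums add up to $O(G^{4/3}/\sqrt m)$. At least $q+1$ tuples do extend. Complete these to packets by fresh pairs, using Lemma~\ref{count}(4). Lemma~\ref{separate} gives a liftable star of cost at most
\[
\kappa((3+5\eta)G)^{4/3}+O(G^{4/3}/\sqrt m)+O(G),
\]
as required. We now find the data, in three cases.

\smallskip\noindent\emph{Case 1: $s\le\gamma$.}
Let $\cA=\cA((3+5\eta)G)$. Under \eqref{H}, the set $\cA\cap-\cA$ has more than $(4/3+2.1\eta)G\ge2s+2\eta G$ elements. If $s=1$, we only use that it contains a positive proportion of $\cA$.

Put $\sigma=\min(\gamma,\lfloor s/3\rfloor)$. By Clifford's theorem, a subset $A\subset Q$ with $\rk A<\gamma$ has at most $2\rk A$ points. Thus $|Q\setminus A|\ge3(\sigma-\rk A)$ for every $A\subset Q$. By Edmonds' base packing theorem \cite{Ed}, this inequality implies that $Q$ contains three disjoint subsets of rank $\sigma$.

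For the draft, give each $x\in Q$ a vector $w_x\in\cA\cap-\cA$, and put an unmarked point with vector $-w_x$ at $x$ as well. This divisor is zero. A plane contains only $O(G^{2/3})$ vectors of $\cA$, so we can choose the pairs one at a time as in Lemma~\ref{rank}. Let $\cB$ be the rest of $\cA$. Its sum is that of $\cA$, and it is large enough because $3G-2s\ge3\gamma-s$.

\smallskip\noindent\emph{Case 2: $\gamma\le s\le4\gamma$.}
Let $r=(8/3+\eta)G$, and define $\cA$ like $\cA(r)$ but with $B^{\rm sym}$ in place of $B$. As $\cA=-\cA$, its cost is unchanged if $h(w)$ is replaced by $(h(w)+h(-w))/2$. By \eqref{H} and Lemma~\ref{count}(2) for $B^{\rm sym}$, the cost is at most $(8/5)^{1/3}\kappa r^{4/3}+O(G)$. This is small enough because $8/5<(9/8)^4$. Now proceed as in Case 1. There are enough vectors, since $8G/3\ge\max(2s,3\gamma+s)$.

\smallskip\noindent\emph{Case 3: $s\ge4\gamma$.}
Here $4\gamma\le4G/3$ and $s+5\gamma\le3G$. Let $\cA=\cA((3+5\eta)G)$, the set of admissible vectors in $RB$. Fix a primitive $e\in N$. A \emph{string} is the set of lattice points of $R(B\cap-B)$ lying over one primitive vector of $N/\Z e$. There are $O(R^2)$ non-empty strings, and they come in opposite pairs. Their points are primitive. Asymptotically they make up the fraction $\zeta(3)/\zeta(2)>1/2$ of $\cA\cap-\cA$.

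We can therefore reserve disjoint symmetric subsets $\Pi_1,\Pi_2\subset\cA$, each with $2\gamma+\eta G+O(R^2)$ elements, such that $\Pi_1$ consists of the admissible points of some pairs of opposite strings. The rest of $\cA$ has at least $s+\gamma+\eta G$ elements and sum $O(G)$. Add a fresh pair to this rest to make its sum $-\gamma e$.

Since $s>2\gamma-2$, there is a subset $Q'\subset Q$ of $\gamma$ points and rank $\gamma$. Among the unreserved vectors select $2\gamma$ that form $\gamma$ bases of $(N/\Z e)_\Q$. Assign $s-\gamma$ of the others to $Q\setminus Q'$, and place all remaining ones anywhere as unmarked points. By Lemma~\ref{onto}, we can place the selected $2\gamma$ so that the resulting divisor $\mathcal D$ is principal modulo $e$. Then $\mathcal D\sim-e\otimes D_0$ for an effective divisor $D_0$ of degree $\gamma$.

Fix $y_0\in C$ and write
\[
D_0\sim a_0y_0+\sum_{i\ge1}a_iy_i,
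\]
where the right side is effective, $a_0$ is maximal, and the $y_i$ are distinct with $a_i>0$ for $i\ge1$. Maximality gives $h^0(\sum_{i\ge1}a_iy_i)=1$. So the $\phi_1(y_i)$, $i\ge1$, are linearly independent. Let $D$ be the set of $y_i$ with $i\ge1$ and $a_i\le m$, and let $d=|D|$.

We complete $\mathcal D$ to a draft. At each $y_i$ we place two vectors with sum $a_ie$. At each $x\in Q'$ we place a pair $\pm w_x\in\Pi_2$, as in Case 1. For $y_i\notin D$ we use fresh pairs. There are at most $\gamma/m+1$ of these, of total cost $O(G+G^{4/3}/m)$.

For $y_i\in D$ we use pairs $\{v_i,a_ie-v_i\}$ from $\Pi_1$. For $a\le m$, two opposite strings split into pairs with sum $ae$, with at most $2m$ points left over. The total loss, including pairs that are not admissible, is $O_m(R^2)$. So we can distribute the strings among the values $a=1,\dots,m$ with enough surplus that every choice of $v_i$ can avoid a given plane.

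It remains to control the defect. Extend $D$ to a set of rank $\gamma$ by $\gamma-d$ points of $Q'$. Among these take disjoint sets $Q_1,Q_2$ of size $\lfloor(\gamma-d)/3\rfloor$. The three sets
\[
D\cup Q_1,\qquad D\cup Q_2,\qquad Q'\setminus(Q_1\cup Q_2)
\]
have rank at least $\sigma=d+\lfloor(\gamma-d)/3\rfloor$. The pair at $y_i\in D$ spans the same space as $e$ and $v_i$. We may therefore choose the $v_i$ and $w_x$ by Lemma~\ref{rank}, prescribing $e$ on the first copy of $D$.

Let $\cB$ be the unused part of $\Pi_1\cup\Pi_2$. Its sum is $-\sum_{y_i\in D}a_ie$, of length $O(G)$. It has $2(\gamma-d)+2\eta G+O(R^2)$ elements, while $3(\gamma-\sigma)\le2(\gamma-d)+2$. This completes the proof.
\end{proof}

\section{A general curve}\label{sec:general}

We now prove Theorem~\ref{C}. We work over $\CC$, with $N=\Z^3$. The hypothesis gives a family of pointed curves $(C,S)$, $S=\{p_j\}$, with maps $f\colon C\setminus S\to T$. We may take its base to be smooth, irreducible, and generically finite and dominant over $\mathcal M_g$. Including all translates of $f$ gives a family with base $\cF$ of dimension $3g$. We always work at a very general member.

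The Brill--Noether theorem \cite{GH80} gives $h^0(A)h^1(A)\le g$ for every line bundle $A$ on $C$. In particular, a non-constant map $C\to\PP^1$ has degree at least $g/2$. Also, $C$ has no map of degree greater than one to a curve of positive genus.

A non-constant coordinate of $f$ has at most $r$ zeros and poles. By Riemann--Hurwitz it has at most $2g-2+r$ other branch points. Hence $2g-2+r\ge3g-3$, that is, $r\ge g-1$.

The map $f$ is birational onto its image. Indeed, the points over a puncture of the normalized image have positively proportional vectors. So there is only one such point, and its vector is divisible by the degree of $f$.

From now on assume $r<3g-2\sqrt g$. We must show that the $w_j$ lie in twelve planes.

\subsection{The normal bundle}
Let $\cN$ be the cokernel of $d\log f\colon T_C(-S)\to N\otimes\cO_C$, modulo torsion. It has rank two and $\chi(\cN)\le r$. Differentiating the family gives a map from the tangent space of $\cF$ to $H^0(\cN)$.

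This map is injective. Otherwise $f(C)$ would be constant along the integral curves of some local vector field on $\cF$. But $f(C)$ determines $C$, and only finitely many translations preserve it. Let $U\subset H^0(\cN)$ be the image, so that $\dim U=3g$.

\begin{lemma}\label{quot}
The bundle $\cN$ has a quotient line bundle $A$ such that $\mu=h^0(A)$ and $a=\deg A$ satisfy $\mu<\sqrt g/2$ and $a<g-3\mu$.
\end{lemma}

\begin{proof}
We have $\dim\operatorname{Hom}(\cN,\omega_C)=h^1(\cN)\ge3g-r>2\sqrt g$. Two generically independent homomorphisms would embed $\cN$ in $\omega_C^{\oplus2}$, which has only $2g$ sections. So they all factor through one quotient line bundle $A$, and $h^1(A)>2\sqrt g$. By Brill--Noether, $\mu<\sqrt g/2$, so $h^1(A)>4\mu$. Riemann--Roch gives $a=g-1+\mu-h^1(A)<g-3\mu$.
\end{proof}

The \emph{logarithmic Gauss map} $\Psi\colon Z\dashrightarrow\PP(M_\CC)=\PP^2$ of a surface $Z\subset T$ sends a smooth point to its conormal line, translated to the identity.

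\begin{lemma}\label{surface}
There is a subfamily $\cF'$ through our member, of dimension at least $3g-2\mu$, whose curves sweep out a surface $Z\subset T$. The map $\psi=\Psi\circ f$ satisfies $\psi^*\cO(1)=A$.
\end{lemma}

\begin{proof}
Let $l$ be maximal such that $U\to\bigoplus_{i=1}^l\cN_{x_i}$ is onto for general $x_i\in C$. Projecting to $A$ shows that $l\le\mu$. Evaluation at $l$ points is a dominant map from the $l$-fold fiber power of the family to $T^l$. Let $\cF'$ be the component of its fiber through a very general point.

The tangent space of $\cF'$ is the space $U'\subset U$ of sections vanishing at the $x_i$. It has dimension $3g-2l$. By maximality of $l$, these sections generate a subsheaf of rank one. So the curves sweep out a surface $Z$, and this subsheaf is generically the normal direction of $f(C)$ in $Z$. Since $\dim U'>\mu$, some non-zero element of $U'$ maps to zero in $A$. The subsheaf therefore lies in $\ker(\cN\to A)$, which proves the last claim.
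\end{proof}

\subsection{The Gauss map}

\begin{lemma}
The map $\Psi$ is not dominant.
\end{lemma}

\begin{proof}
Suppose that it is. Let $\bar Z$ be a smooth projective model of $Z$ on which $\Psi$ is a morphism. Then $L=\Psi^*\cO(1)$ is nef and big, and $L\cdot C=a$.

Taking the wedge product of a first-order deformation with the differential of $C\to\bar Z$ gives an injection
\begin{equation}\label{wedge}
U'\hookrightarrow H^0\bigl(C,\omega_C(-K_{\bar Z}|_C)\bigr).
\end{equation}
A line bundle with more than $g$ sections is non-special. So $3g-2\mu\le g-1-K_{\bar Z}\cdot C$. By Lemma~\ref{quot} it follows that $(K_{\bar Z}+2L)\cdot C<0$. Our curves cover $\bar Z$, so $H^0(K_{\bar Z}+2L)=0$.

Let $E$ be the preimage of a general line, a smooth irreducible curve. Kawamata--Viehweg vanishing gives $H^1(K_{\bar Z}+L)=0$. Hence
\[
0=h^0(K_E+L|_E)=g(E)-1+L^2.
\]
Thus $L^2=1$, and $\Psi$ has a birational inverse $\Phi\colon\PP^2\dashrightarrow Z\subset T$.

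Write $\divisor\Phi=\sum b_i\otimes D_i$, with irreducible curves $D_i$ and $b_i\ne0$. As in \cite{Kap}, $D_1$ is a line. Indeed, let $v$ be a local equation at a general point of $D_1$. The tangent vector $v\,\partial_v\log\Phi$ of $Z$ tends to $b_1$ as $v\to0$. Since $\Psi\circ\Phi$ is the identity, $D_1\subset b_1^\perp$.

Suppose that $\psi(x)$ lies on $D_1$ and on no other $D_i$. Then $f=\Phi\circ\psi$ has order $o\,b_1$ at $x$, where $o$ is the multiplicity of $x$ in $\psi^*D_1$. The $w_j$ are distinct and primitive, so there is at most one such $x$, and it has $o=1$.

Every other point $x$ of $\psi^*D_1$ maps to the finite set $D_1\cap\bigcup_{i>1}D_i$. Its image therefore stays fixed as the curve moves in $\cF'$. Near our general member its multiplicity $o$ is constant as well. Choose coordinates $u,v$ at $\psi(x)$ with $D_1=\{v=0\}$. Choose a coordinate $t$ on the curves that vanishes along the moving point $x$. Then $t\mid u$ and $t^o\mid v$ throughout the family. With a dot denoting a derivative along $\cF'$, the section
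\[
\dot u\,\partial_tv-\dot v\,\partial_tu
\]
is divisible by $t^o$.

So the injection \eqref{wedge}, formed with $\PP^2$ in place of $\bar Z$, lands in the sections of $\omega_C\otimes A^{3}$ that vanish on a divisor of degree at least $a-1$. This gives
\[
3g-2\mu\le g+2a<3g-6\mu,
\]
a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
In local logarithmic coordinates, $\Psi$ is the ordinary Gauss map. Its general fibers are therefore locally affine subspaces \cite[Section 2]{GH79}. Being algebraic, their components are translates of subtori of positive dimension. There are only countably many subtori, so $Z$ is stable under a one-dimensional subtorus. Let $e$ be its cocharacter.

Let $C_1$ be the smooth projective model of the quotient of $Z$. The map $C\to C_1$ is non-constant. It is not an isomorphism, since $\dim\cF'>3$ and so the curves in $\cF'$ vary in moduli. Hence $C_1=\PP^1$, and the map has degree $d\ge g/2$.

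Let $\ell$ be the number of points of $C_1$ where the map to the quotient torus is undefined. Their preimages lie in $S$. Riemann--Hurwitz gives $(\ell-2)d\le2g-2+r<5g$, so $\ell\le12$. Modulo $e$, each $w_j$ is a multiple of the order vector at one of these $\ell$ points. Thus the $w_j$ lie in twelve planes.
\end{proof}

\section{The asymptotic degree}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Upper bounds.} For $g\ge2$ start with the skeleton of the stable model. It has $O(g)$ vertices and edges. The numbers $G_v=g(C_v)+|Q_v|/2$ satisfy $G_v>1$ and $\sum(G_v-1)=g-1$. For $g\le1$ start with a skeleton that has one vertex. Attach a path of $\nu(g+1)$ edges inside one residue disc. For the enlarged skeleton,
\[
\sum_vG_v=O(g+1),\qquad\sum_vG_v^{4/3}\le g^{4/3}+O(g+1).
\]
Apply Theorem~\ref{glue}. Proposition~\ref{crude} gives (1), because $s+6\gamma\le6G$. It also gives the upper bound in (2), where every $\gamma$ is zero and $s=2G$. Proposition~\ref{sharp} gives the upper bound in (4). For (3), use Proposition~\ref{sharp} at the vertex of genus $g$, where $s=1$, and Proposition~\ref{crude} along the path.

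\emph{Lower bounds.} There is a Mumford curve whose skeleton consists of $g$ loops at one vertex \cite[Theorem 3.24]{ABBR}. For any fully faithful map, the star at this vertex has at least $2g$ vectors. Lemmas~\ref{vertex} and~\ref{count}(1) complete the proof of (2).

Now let $\operatorname{char}k=0$. Only finitely many sets of primitive vectors have cost at most $\kappa(3g)^{4/3}$. For each, the curves that carry a star with these vectors form a constructible subset of $\mathcal M_g$, defined over $\Q$. Choose $C$ over $k$ outside all those subsets that are not dense. Lift it to a smooth projective curve over $K^\circ$, with generic fiber $X$.

The point of $X^{\rm an}$ with residue curve $C$ lies in no open disc. So by Lemma~\ref{vertex}, a fully faithful map $\vf$ of degree at most $\kappa(3g)^{4/3}$ yields a star on $C$ to which Theorem~\ref{C} applies. Twelve planes contain only $O(R^2)$ lattice points of $RB$. Any $g-1$ distinct vectors in them therefore cost at least a constant times $g^{3/2}$, which is too much for large $g$. Hence the star has at least $3g-2\sqrt g$ vectors, and
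\[
\deg\vf\ge\kappa(3g)^{4/3}-O(g).
\]
This proves the lower bounds in (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $(\PP^1)^3$ we have $h(w)=\frac12\sum|w_i|$. So $B$ is centrally symmetric, \eqref{H} holds, and $\vol B=32/3$.

For $\PP^3$, the function $h$ equals $1/4$ on the four ray generators. So $B$ is a tetrahedron of volume $128/3$, and $B\cap-B$ is an octahedron of half that volume. The body
\[
B^{\rm sym}=\{\max(0,w_1,w_2,w_3)-\min(0,w_1,w_2,w_3)\le2\}
\]
has volume $32=\frac34\vol B$. Thus \eqref{H} holds again. Substituting the two volumes into Theorem~\ref{B}(4) gives the stated constants.
\end{proof}

\end{document}
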